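\documentclass[reqno,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\DtN}{\mathcal D}
\newcommand{\df}{\mathfrak d}
\newcommand{\hf}{\mathfrak h}
\newcommand{\dr}{\,\mathrm d}
\newcommand{\er}{\mathrm e}
\newcommand{\ir}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\title{Dirichlet-to-Neumann maps on simply connected domains\\
and the universal integral means spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

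\begin{abstract}
Grebenkov, Levitin, Perfekt and Polterovich asked whether, on a simply connected planar domain, the Dirichlet-to-Neumann eigenvalues with Helmholtz parameter $-q^2$ exceed the Steklov eigenvalues $\sigma_k$ by at most $q$. We show that this fails with any constant in front of $q$, and we find the inequality which replaces it. The excess is at most a universal multiple of $q^{1-\kappa}(q+\sigma_k)^\kappa$ for every $\kappa>\kappa_*$, and for no $\kappa<\kappa_*$. Here $\kappa_*\in(0,\frac12]$ solves $\kappa=B(\kappa-1)$, where $B$ is the universal integral means spectrum of bounded conformal maps. The conjectured bound does hold, up to an absolute constant, for means of eigenvalues. On doubly connected domains there is no inequality of this kind.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}
\subsection{Statement of the problems}

Let $\Omega\subset\R^2\simeq\C$ be a bounded Lipschitz domain. Functions are real-valued, and $\|u\|$, $(u,w)$ without a subscript refer to $L^2(\partial\Omega)$. For $\Lambda\le0$ and $u\in H^{1/2}(\partial\Omega)$ put
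\begin{equation}\label{eq:dp}
\df_\Lambda[u]:=\min\Big\{\int_\Omega\big(|\nabla F|^2-\Lambda F^2\big)\dr x:\ F\in H^1(\Omega),\ F|_{\partial\Omega}=u\Big\}.
\end{equation}
When $\Lambda=-q^2$, $q\ge0$, we write $U_q$ for the minimiser; it solves $\Delta U_q=q^2U_q$. The operator associated with $\df_\Lambda$ in $L^2(\partial\Omega)$ is the \emph{Dirichlet-to-Neumann map} $\DtN_\Lambda:u\mapsto\partial_nU_q$. Its eigenvalues are denoted by $\sigma_1^{(\Lambda)}\le\sigma_2^{(\Lambda)}\le\dots$, so that $0=\sigma_1^{(0)}<\sigma_2^{(0)}\le\dots$ is the Steklov spectrum.

How far can an eigenvalue move when the parameter is switched on? For a half-plane, $\DtN_\Lambda$ is the multiplier $\sqrt{\xi^2-\Lambda}$, and the answer is $\sqrt{-\Lambda}$. Grebenkov, Levitin and Polterovich \cite{GLP} proposed that this is the answer for every domain. We keep the names given to the two versions of their conjecture in \cite{GLPP}.

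\begin{conj}\label{conj:A}
Along each real-analytic eigenvalue branch, $\sigma^{(\Lambda)}-\sigma^{(0)}\le\sqrt{-\Lambda}$ when $\Lambda\le0$.
\end{conj}

\begin{conj}\label{conj:B}
The ordered eigenvalues satisfy $\sigma_k^{(\Lambda)}-\sigma_k^{(0)}\le\sqrt{-\Lambda}$ when $\Lambda\le0$.
\end{conj}

Following the first $k$ branches from $\Lambda=0$ shows that the first statement implies the second. The same is true with any constant in front of the square root.

Grebenkov, Levitin, Perfekt and Polterovich \cite{GLPP} proved Conjecture~\ref{conj:B} for convex domains and for $C^2$ mean-convex domains in all dimensions. For other $C^2$ domains they obtained bounds whose constants depend on the curvature of the boundary; see also \cite{GKLP} for a comparison with the boundary Laplacian, again with a domain-dependent constant. They disproved Conjecture~\ref{conj:A} for an annulus and Conjecture~\ref{conj:B} for a disk with many holes, and left both open for simply connected planar domains.

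This leaves two problems. Are the conjectures true for simply connected planar domains? If not, is there a comparison which involves no geometric information at all, and what is its optimal form? We solve the first problem, and we solve the second up to the endpoint value of an exponent.

\subsection{Statements of the main results}

Let $\mathcal S_M$ be the class of univalent functions $f$ on the unit disk $\DD$ with $f(0)=0$, $f'(0)=1$ and $|f|\le M$. For $t\in\R$, let $B(t)$ be the infimum of those $\beta\ge0$ for which, for every $M$, there is a constant $C$ such that
\begin{equation}\label{eq:B}
\int_0^{2\pi}|f'(s\er^{\ir\theta})|^t\dr\theta\le C(1-s)^{-\beta}\qquad\text{for all } f\in\mathcal S_M,\ 0\le s<1.
\end{equation}
This is the \emph{universal integral means spectrum} of bounded conformal maps, see \cite{CJ,Mak} and \cite[Chapter~8]{Pom}. By Lemma~\ref{lem:B} below, the equation
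\begin{equation}\label{eq:root}
\kappa=B(\kappa-1)
\end{equation}
has exactly one root $\kappa_*$ in $[0,1]$, and $0<\kappa_*\le\frac12$.

Our first result holds on every simply connected domain, with a constant which does not depend on the domain.

\begin{theorem}\label{thm:upper}
Let $\kappa_*<\kappa<1$. There is a constant $C_\kappa$ with the following property. Let $\Omega\subset\R^2$ be any bounded simply connected Lipschitz domain, let $\Lambda_1\le\Lambda_2\le0$, and put $q:=\sqrt{\Lambda_2-\Lambda_1}$. Then
\begin{equation}\label{eq:form}
0\le\df_{\Lambda_1}[u]-\df_{\Lambda_2}[u]\le C_\kappa\,q^{1-\kappa}\big(q+\df_0[u]\big)^\kappa\qquad\text{whenever }\|u\|=1,
\end{equation}
and, for every $k\in\mathbb N$,
\begin{equation}\label{eq:eig}
0\le\sigma_k^{(\Lambda_1)}-\sigma_k^{(\Lambda_2)}\le C_\kappa\,q^{1-\kappa}\big(q+\sigma_k^{(\Lambda_2)}\big)^\kappa.
\end{equation}
\end{theorem}

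The threshold $\kappa_*$ is sharp, and not only for the forms but for the eigenvalues themselves.

\begin{theorem}\label{thm:lower}
Let $0\le\kappa<\kappa_*$ and $C>0$. There are a bounded simply connected planar domain with $C^\infty$ boundary and an index $k$ such that
\[
\sigma_k^{(-1)}-\sigma_k^{(0)}>C\big(1+\sigma_k^{(0)}\big)^\kappa.
\]
\end{theorem}

Since $\kappa_*>0$, we may take $\kappa=0$ here. This answers the question of \cite{GLPP}.

\begin{corollary}
Conjectures~\ref{conj:A} and~\ref{conj:B} are false for smooth simply connected planar domains. They remain false if $\sqrt{-\Lambda}$ is replaced by $C\sqrt{-\Lambda}$ with any constant $C$.
\end{corollary}

Nevertheless, Conjecture~\ref{conj:B} survives in two forms. First, \eqref{eq:eig} and Young's inequality give it with an arbitrarily small multiplicative loss.

\begin{corollary}
For $\kappa_*<\kappa<1$ there is a constant $C_\kappa$ such that
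\[
\sigma_k^{(\Lambda)}\le(1+\eps)\,\sigma_k^{(0)}+C_\kappa\,\eps^{-\kappa/(1-\kappa)}\sqrt{-\Lambda}
\]
for all bounded simply connected Lipschitz planar domains, all $k$, all $\Lambda\le0$ and all $\eps\in(0,1]$.
\end{corollary}

Secondly, it holds on average, up to an absolute constant.

\begin{theorem}\label{thm:mean}
Let $\kappa_*<\kappa<1$. There is a constant $C_\kappa$ such that, for every bounded simply connected Lipschitz planar domain, every $q>0$ and every $k\in\mathbb N$,
\begin{equation}\label{eq:mean}
\frac1k\sum_{j=1}^k\Big(\sigma_j^{(-q^2)}-\sigma_j^{(0)}\Big)\le C_\kappa\,q\,\Big(1+\frac{\sigma_k^{(0)}}q\Big)^{\kappa-1}\le C_\kappa\,q .
\end{equation}
In particular, the proportion of indices $j\le k$ which violate Conjecture~\ref{conj:B} at $\Lambda=-q^2$ is at most $C_\kappa(1+\sigma_k^{(0)}/q)^{\kappa-1}$.
\end{theorem}

A single hole destroys \eqref{eq:eig}, even with $\kappa=1$.

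\begin{theorem}\label{thm:annulus}
For every $C>0$ there are a smooth bounded doubly connected planar domain, an index $k$ and a number $\Lambda<0$ such that $\sigma_k^{(\Lambda)}>C\big(\sigma_k^{(0)}+\sqrt{-\Lambda}\big)$.
\end{theorem}

\begin{remark}
Computing $B$ is a classical open problem, and we do not determine the numerical value of $\kappa_*$. The theorems show that finding the optimal exponent in \eqref{eq:eig} is the same problem as solving \eqref{eq:root}. We also do not know whether \eqref{eq:eig} holds at $\kappa=\kappa_*$.

The spectrum is often defined with a constant in \eqref{eq:B} which depends on $f$. This is known to give the same function, see \cite{CJ,Mak}; our proofs do not use this fact. The bound $B(-1)\le0.403$ of Hedenmalm and Shimorin \cite{HS} and the convexity of $B$ give $\kappa_*<0.29$. The formula $B(t)=t^2/4$, suggested by Kraetzer \cite{Kr} on numerical grounds, would give $\kappa_*=3-2\sqrt2\approx0.17$.
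\end{remark}

\begin{remark}
Informally, $1-\kappa_*$ is the smallest possible correlation dimension of harmonic measure on a simply connected domain. The correlation dimension appears in the physical theory of rough electrodes of Halsey and Leibig \cite{HL}. The underlying fact that harmonic measure need not have a square integrable density, even on a chord-arc curve, is classical; see \cite{JK}.
\end{remark}

\subsection{Organisation of the paper}

Three elementary tools are collected in \S\ref{sec:prel}. Theorems~\ref{thm:upper} and~\ref{thm:mean} are proved in \S\ref{sec:main}, from an estimate on the decay of Dirichlet solutions in thin boundary layers. Theorems~\ref{thm:lower} and~\ref{thm:annulus} are proved in \S\ref{sec:counter}. The key step there turns the ground state of an auxiliary Robin-type problem into a high Dirichlet-to-Neumann eigenvalue of a domain with the same topology. Two further consequences are given in \S\ref{sec:ext}.

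\section{Preliminaries}\label{sec:prel}
\subsection{Dependence on the parameter}

By \eqref{eq:dp}, the function $t\mapsto\df_{-t}[u]$ is a minimum of affine functions. It is continuous and concave on $[0,\infty)$, and $\|U_{\sqrt t}\|^2_{L^2(\Omega)}$ is a supergradient at $t$. Therefore
\begin{equation}\label{eq:int}
\df_{\Lambda_1}[u]-\df_{\Lambda_2}[u]=\int_{-\Lambda_2}^{-\Lambda_1}\|U_{\sqrt t}\|_{L^2(\Omega)}^2\dr t,\qquad\Lambda_1\le\Lambda_2\le0.
\end{equation}
Using $U_1$ as a competitor for $\df_0[u]$, we also get
\begin{equation}\label{eq:below}
\df_{-1}[u]-\df_0[u]\ge\|U_1\|^2_{L^2(\Omega)}.
\end{equation}

\subsection{Integral means}

\begin{lemma}\label{lem:B}
The function $\kappa\mapsto\kappa-B(\kappa-1)$ is continuous and strictly increasing on $[0,1]$, and it vanishes at a point $\kappa_*\in(0,\frac12]$.
\end{lemma}

\begin{proof}
H\"older's inequality shows that $B$ is convex. Koebe's bound $|f'(z)|\ge(1-|z|)/8$ gives $0\le B(-t)\le t$ for $t\ge0$. Hence $B(-t)$ is continuous and non-decreasing for $t\ge0$, and $B(-\frac12)\le\frac12$.

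It remains to see that $B(-1)>0$. We recall the standard lacunary example, cf.\ \cite[Chapter~8]{Pom}. Define $f$ by $f(0)=0$ and $\log f'(z)=-\frac14\sum_{n\ge0}z^{2^n}$. Since $\sum_n2^ns^{2^n}\le2s/(1-s)$, we have $|f''/f'|\le\frac12(1-|z|)^{-1}$. Thus $(1-|z|^2)|zf''/f'|\le1$, which implies univalence by Becker's criterion \cite{Be}. Also $|f'|\le(1-|z|)^{-1/2}$, so $f\in\mathcal S_2$. Now
\[
|f'(s\er^{\ir\theta})|^{-1}=\prod_{n\ge0}\exp\big(\tfrac14s^{2^n}\cos2^n\theta\big).
\]
Each factor has non-negative Fourier coefficients, and its mean is the Bessel function value $I_0(\frac14s^{2^n})\ge1$. So the mean of the product is at least the product of the means. For $s=1-2^{-N}$ and $n<N$ we have $s^{2^n}\ge\frac12$, and the mean is at least $I_0(\frac18)^N$. Hence $B(-1)\ge\log_2I_0(\frac18)>0$.
\end{proof}

\subsection{A Poincar\'e inequality in boundary layers}

Let $\mathcal O$ be the class of bounded open sets $O\subset\C$ with connected complement. It contains all bounded simply connected Lipschitz domains, and it is closed under intersection with disks. The components of any $O\in\mathcal O$ are simply connected. We write
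\[
\rho(x):=\operatorname{dist}(x,\partial O),\qquad O_r:=\{x\in O:\rho(x)<r\}.
\]

\begin{lemma}\label{lem:layer}
Let $O\in\mathcal O$ and $r>0$. If $O$ is Lipschitz and $F\in H^1(O)$, then, with an absolute constant $C$,
\[
\int_{O_r}F^2\dr x\le C\Big(r\int_{\partial O}F^2\dr S+r^2\int_O|\nabla F|^2\dr x\Big).
\]
If $F\in H_0^1(O)$, the same holds without the boundary term for every $O\in\mathcal O$.
\end{lemma}

\begin{proof}
By density we may assume that $F$ is smooth on $\C$, with compact support in $O$ in the second case. Take a maximal $r$-separated set $\{a_i\}\subset\partial O$. The disks of radius $2r$ centred at the $a_i$ cover $O_r$ with bounded overlap.

The complement of $O$ is connected and unbounded, so it meets every circle $|x-a_i|=t$. The part of this circle in $O$ is therefore a union of arcs $J$. When oriented anticlockwise, these arcs have distinct initial points $p_J\in\partial O$. For $t<2r$ we have $|J|\le4\pi r$, and
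\[
\int_JF^2\le2|J|\,F(p_J)^2+2|J|^2\int_J|\nabla F|^2.
\]
Sum over $J$ and integrate over $t\in(0,2r)$. By the coarea formula for the $1$-Lipschitz function $|x-a_i|$ on $\partial O$, the integral of $\sum_JF(p_J)^2$ is at most the integral of $F^2$ over $\partial O\cap\{|x-a_i|<2r\}$. Finally, sum over $i$.
\end{proof}

\section{Proofs of main results}\label{sec:main}

In this section $\Omega$ is simply connected, $\kappa\in(\kappa_*,1)$ is fixed, and $D:=1-\kappa$. By Lemma~\ref{lem:B},
\begin{equation}\label{eq:D}
B(-D)<1-D.
\end{equation}
The notation $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $\kappa$.

\subsection{The main idea}

In view of \eqref{eq:int}, we need to control the interior mass of $U_p$. The proof in \cite{GLPP} rests on a lower bound for $-\Delta\rho$, and no such bound holds uniformly in our class. Instead, we use that a boundary function of energy $\df_0[u]\approx\|u\|^2/r$ can be extended into the layer $\Omega_r$ at no essential cost. Its influence on the interior is then governed by the square of the Green function in that layer, which is controlled by the integral means. The outcome is the following estimate, proved in \S\ref{sec:decay}.

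\begin{prop}\label{prop:mass}
For all $p>0$ and all $u\in H^{1/2}(\partial\Omega)$ with $\|u\|=1$,
\[
\|U_p\|^2_{L^2(\Omega)}\lesssim\frac1p\Big(1+\frac{\df_0[u]}p\Big)^\kappa.
\]
\end{prop}

\subsection{Proofs of Theorems \ref{thm:upper} and \ref{thm:mean}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Proposition~\ref{prop:mass}, the integrand in \eqref{eq:int} is bounded by a multiple of $t^{-1/2}+\df_0[u]^\kappa\,t^{-(1+\kappa)/2}$. This function is decreasing. Its integral over an interval of length $q^2$ is thus at most its integral over $(0,q^2)$, which is $\lesssim q+q^{1-\kappa}\df_0[u]^\kappa$. This proves \eqref{eq:form}.

For unit vectors $u$ in the span of the first $k$ eigenfunctions of $\DtN_{\Lambda_2}$ we have $\df_0[u]\le\df_{\Lambda_2}[u]\le\sigma_k^{(\Lambda_2)}$. Hence \eqref{eq:eig} follows from the min--max principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
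By scaling we may take $q=1$. We first show that
\begin{equation}\label{eq:harm}
\int_{\Omega_R}U_0^2\dr x\lesssim R\,\big(1+R\,\df_0[u]\big)^\kappa\qquad\text{for all }R>0,\ \|u\|=1.
\end{equation}
Put $p=1/R$. Then $\|U_p\|^2_{L^2(\Omega)}$ obeys this bound by Proposition~\ref{prop:mass}. Moreover, $U_p-U_0\in H_0^1(\Omega)$ and
\[
\|\nabla(U_p-U_0)\|^2_{L^2(\Omega)}=\|\nabla U_p\|^2_{L^2(\Omega)}-\df_0[u]\le\df_{-p^2}[u]-\df_0[u]\lesssim R^{-1}\big(1+R\,\df_0[u]\big)^\kappa
\]
by \eqref{eq:form}. Lemma~\ref{lem:layer}, applied to $U_p-U_0$, now gives \eqref{eq:harm}.

Next let $\chi=(1-\rho)_+$. Since $U_0$ is harmonic and $(\chi^2-1)U_0\in H_0^1(\Omega)$,
\[
\int_\Omega|\nabla(\chi U_0)|^2=\int_\Omega\nabla U_0\cdot\nabla(\chi^2U_0)+\int_\Omega|\nabla\chi|^2U_0^2=\df_0[u]+\int_\Omega|\nabla\chi|^2U_0^2.
\]
Testing \eqref{eq:dp} with $\chi U_0$ gives $\df_{-1}[u]-\df_0[u]\le2\int_{\Omega_1}U_0^2$.

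Let $u_1,\dots,u_k$ be the first $k$ orthonormal eigenfunctions of $\DtN_0$. Denote their harmonic extensions by $\Phi_1,\dots,\Phi_k$, and put $\sigma=\sigma_k^{(0)}$. By Ky Fan's principle,
\begin{equation}\label{eq:fan}
\sum_{j=1}^k\big(\sigma_j^{(-1)}-\sigma_j^{(0)}\big)\le\sum_{j=1}^k\big(\df_{-1}[u_j]-\df_0[u_j]\big)\le2\int_{\Omega_1}\sum_{j=1}^k\Phi_j^2\dr x .
\end{equation}
If $\sigma\le1$, the right-hand side is $\lesssim k$ by \eqref{eq:harm}, as required.

Let $\sigma>1$. By \eqref{eq:harm}, the layer $\Omega_{1/\sigma}$ contributes $\lesssim k/\sigma$. Let $x\in\Omega$ satisfy $R:=\rho(x)\ge1/\sigma$, and let $\Phi=\sum c_j\Phi_j$ with $\sum c_j^2=1$. The mean value property and \eqref{eq:harm} give
\[
\Phi(x)^2\le\frac1{\pi R^2}\int_{\Omega_{2R}}\Phi^2\lesssim\sigma^\kappa R^{\kappa-1}.
\]
Maximising over $(c_j)$, we get $\sum_j\Phi_j(x)^2\lesssim\sigma^\kappa\rho(x)^{\kappa-1}$. Lemma~\ref{lem:layer} with $F=1$ gives $|\Omega_R|\lesssim R\,|\partial\Omega|$, and so $\int_{\Omega_1}\rho^{\kappa-1}\lesssim|\partial\Omega|$ by summing over dyadic layers. Thus \eqref{eq:fan} is $\lesssim k/\sigma+\sigma^\kappa|\partial\Omega|$.

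The Hersch--Payne--Schiffer inequality \cite{HPS,GP} states that $\sigma_k^{(0)}|\partial\Omega|\le2\pi(k-1)$ on simply connected Lipschitz planar domains. Hence \eqref{eq:fan} is $\lesssim k\sigma^{\kappa-1}$, which proves \eqref{eq:mean}. The last assertion follows because all terms in the sum are non-negative.
\end{proof}

\subsection{Decay in boundary layers and the proof of Proposition \ref{prop:mass}}\label{sec:decay}

For $O\in\mathcal O$, let $G_O$ denote both the inverse of the Dirichlet Laplacian $-\Delta$ on $O$ and its kernel.

\begin{lemma}\label{lem:green}
Let $R\in(0,1)$, let $O\in\mathcal O$ lie in a disk of radius one, and let $x\in O$ satisfy $\rho(x)\ge R$. Then
\[
\int_{O_r}G_O(x,y)^2\dr y\le C(D,R)\,r^{2+D}\qquad\text{for }0<r\le R/2.
\]
\end{lemma}

\begin{proof}
Let $\varphi$ map $\DD$ conformally onto the component of $O$ containing $x$, with $\varphi(0)=x$. By the Schwarz lemma, $|\varphi'(0)|\ge R$ and $|\varphi(z)-x|\le2|z|$. Hence $f:=(\varphi-x)/\varphi'(0)\in\mathcal S_{2/R}$.

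Suppose that $y=\varphi(z)\in O_r$. Then $|y-x|\ge R/2$, so $|z|\ge R/4$, and
\[
G_O(x,y)=\frac1{2\pi}\log\frac1{|z|}\le\frac{1-|z|}R .
\]
Also $(1-|z|)|\varphi'(z)|\le4\rho(y)\le4r$ by Koebe's theorem. Therefore
\[
\int_{O_r}G_O(x,y)^2\dr y\le R^{-2}\int_{\varphi^{-1}(O_r)}(1-|z|)^2|\varphi'|^2\dr A
\le R^{-2-D}(4r)^{2+D}\int_\DD(1-|z|)^{-D}|f'|^{-D}\dr A.
\]
By \eqref{eq:B} and \eqref{eq:D}, the last integral is bounded uniformly over $\mathcal S_{2/R}$.
\end{proof}

This lemma deals only with sources far from the boundary. We remove the restriction by an iteration over scales, of the kind familiar from Campanato's approach to regularity.

\begin{lemma}\label{lem:decay}
Let $O\in\mathcal O$, and let $v\in H_0^1(O)$ with $\Delta v\in L^2(O)$. Then, for $0<r\le R$,
\[
\|v\|_{L^2(O_r)}\lesssim(r/R)^{1+D/2}\Big(R^2\|\Delta v\|_{L^2(O)}+R\|\nabla v\|_{L^2(O)}\Big).
\]
\end{lemma}

\begin{proof}
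Let $A(r)$ be the supremum of the norms of $G_O:L^2(O)\to L^2(O_r)$ over all $O\in\mathcal O$ which lie in a disk of radius one. Clearly $A(r)\le1$. We first prove, with an absolute constant $C$, that
\begin{equation}\label{eq:loc}
\|v\|_{L^2(O_r)}\le C\,A(r/R)\Big(R^2\|\Delta v\|_{L^2(O)}+R\|\nabla v\|_{L^2(O)}\Big).
\end{equation}
Take a smooth partition of unity $\{\chi_i\}$ subordinate to a cover of $\C$ by disks $K_i$ of radius $R$, with bounded overlap and $|\nabla^m\chi_i|\le CR^{-m}$ for $m\le2$. Only the disks meeting $O_r$ matter, and for them $O\cap K_i\subset O_{3R}$. We have $O\cap K_i\in\mathcal O$, $\chi_iv\in H_0^1(O\cap K_i)$ and $O_r\cap K_i\subset(O\cap K_i)_r$. By scaling,
\[
\|\chi_iv\|_{L^2(O_r)}\le R^2A(r/R)\,\big\|\chi_i\Delta v+2\nabla\chi_i\cdot\nabla v+v\Delta\chi_i\big\|_{L^2(O\cap K_i)}.
\]
Summing the squares, and using $\|v\|_{L^2(O_{3R})}\le CR\|\nabla v\|_{L^2(O)}$ from Lemma~\ref{lem:layer}, we obtain \eqref{eq:loc}.

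It remains to show that $A(r)\lesssim r^{1+D/2}$ for $r\le1$. Let $O$ lie in a disk of radius one, let $R\in(0,1)$ and $r\le R/2$, and let $\|h\|_{L^2(O)}=1$. Write $h=h_1+h_2$, where $h_2$ is the restriction of $h$ to $O_R$. The Hilbert--Schmidt bound and Lemma~\ref{lem:green} give
\[
\|G_Oh_1\|_{L^2(O_r)}\le C'(D,R)\,r^{1+D/2}.
\]
For $v=G_Oh_2$, Lemma~\ref{lem:layer} gives
\[
\|\nabla v\|^2_{L^2(O)}=\int_Oh_2v\le\|v\|_{L^2(O_R)}\le CR\|\nabla v\|_{L^2(O)}.
\]
Thus $\|\nabla v\|_{L^2(O)}\le CR$, and \eqref{eq:loc} yields $\|v\|_{L^2(O_r)}\le C_1R^2A(r/R)$ with an absolute constant $C_1$.

Now fix $R$ so small that $C_1R^{1-D/2}\le\frac12$. The function $a(r):=r^{-1-D/2}A(r)$ then satisfies
\[
a(r)\le C'(D,R)+\tfrac12\,a(r/R),\qquad0<r\le R/2.
\]
It is bounded on $[R/2,1]$, and hence, by iteration, on $(0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
By scaling and homogeneity we may assume that $p=1$ and $\|u\|=1$. Put
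\[
r:=(1+\df_0[u])^{-1},\qquad F:=(1-\rho/r)_+U_0.
\]
Then $F$ has trace $u$ and vanishes outside $\Omega_r$. Lemma~\ref{lem:layer} gives $\int_{\Omega_r}U_0^2\lesssim r$, so
\[
\|F\|^2_{L^2(\Omega)}\lesssim r,\qquad\|F\|^2_{H^1(\Omega)}\lesssim r^{-1}.
\]

Let $\|h\|_{L^2(\Omega)}=1$, and let $v\in H_0^1(\Omega)$ solve $-\Delta v+v=h$. Both $\Delta v$ and $\nabla v$ have $L^2$ norm at most one. Lemma~\ref{lem:decay} with $R=2$ gives $\|v\|_{L^2(\Omega_{2r})}\lesssim r^{1+D/2}$. Testing the equation with $\eta^2v$, where $\eta=\min\{1,(2-\rho/r)_+\}$, we obtain
\[
\|v\|^2_{H^1(\Omega_r)}\le\|\eta v\|^2_{H^1(\Omega)}=\int_\Omega\big(\eta^2hv+|\nabla\eta|^2v^2\big)\lesssim r^{1+D/2}+r^D\lesssim r^D.
\]
Finally, $U_1-F\in H_0^1(\Omega)$, and $U_1$ is orthogonal to $H_0^1(\Omega)$ in $H^1(\Omega)$. Hence
\[
\int_\Omega U_1h=\int_\Omega Fh+(U_1-F,v)_{H^1(\Omega)}=\int_\Omega Fh-(F,v)_{H^1(\Omega_r)}\lesssim r^{1/2}+r^{(D-1)/2}.
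\]
Taking the supremum over $h$ gives $\|U_1\|^2_{L^2(\Omega)}\lesssim r^{-\kappa}$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

A boundary function with a large value of $\df_\Lambda-\df_0$ does not by itself produce an eigenvalue which moves far, because its shift can be shared among many neighbouring eigenvalues. The next proposition overcomes this difficulty.

Let $\Omega$ be a bounded planar domain with $C^\infty$ boundary. Let $V>0$ be a locally constant function on $\partial\Omega$, and let $W\in C^\infty(\partial\Omega)$ with $W>1$. Set
\begin{equation}\label{eq:mu}
\mu^{(\Lambda)}:=\min_{u\neq0}\frac{\df_\Lambda[u]+\int_{\partial\Omega}Vu^2}{\int_{\partial\Omega}Wu^2}>0.
\end{equation}
Since $\df_\Lambda[|u|]\le\df_\Lambda[u]$, there is a non-negative minimiser. It cannot be $W$-orthogonal to a positive function, and so
\begin{equation}\label{eq:ground}
(\DtN_\Lambda+V)u=\mu Wu\ \text{ with }u>0\qquad\Longrightarrow\qquad\mu=\mu^{(\Lambda)}.
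\end{equation}

\begin{prop}\label{prop:transfer}
For every $\Lambda<0$ and $\eps>0$ there are a smooth bounded planar domain $\Omega'$, diffeomorphic to $\Omega$, and an index $k$ such that
\[
\sigma_k^{(0)}(\Omega')<\mu^{(0)}+\eps,\qquad\sigma_k^{(\Lambda)}(\Omega')>\mu^{(\Lambda)}-\eps.
\]
\end{prop}

The proof is given in \S\ref{sec:transfer}.

\subsection{Proof of Theorem \ref{thm:lower}}

Suppose that, for some $\kappa\in[0,1)$ and some $C_0$, the inequality
\begin{equation}\label{eq:hyp}
\sigma_k^{(-1)}-\sigma_k^{(0)}\le C_0\big(1+\sigma_k^{(0)}\big)^\kappa
\end{equation}
holds for all $k$ on all smooth bounded simply connected domains. We shall prove that $B(\kappa-1)\le\kappa$. By Lemma~\ref{lem:B}, this forces $\kappa\ge\kappa_*$.

\smallskip
\emph{Step 1: from eigenvalues to boundary functions.}
Let $\Omega$ be such a domain, and let $\sigma>0$. The function $g:=\DtN_{-1}1$ is smooth, and it is positive by Hopf's lemma. By symmetry of $\DtN_{-1}$ and the divergence theorem,
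\begin{equation}\label{eq:g}
(g,u)=\int_\Omega U_1\dr x\qquad\text{for every }u\in H^{1/2}(\partial\Omega).
\end{equation}
Let $w:=(\DtN_{-1}+\sigma)^{-1}g$, which is smooth. It is also positive. Indeed, at a non-positive minimum of $w$, the maximum principle would give $\DtN_{-1}w\le0$, and hence $g\le0$. Put
\[
X:=(g,w)=\df_{-1}[w]+\sigma\|w\|^2,\qquad V:=2\sigma,\qquad W:=1+\frac g{\sigma w}.
\]
Then $(\DtN_{-1}+V)w=g+\sigma w=\sigma Ww$, so $\mu^{(-1)}=\sigma$ by \eqref{eq:ground}. Furthermore,
\[
\int_{\partial\Omega}Ww^2=\|w\|^2+\frac X\sigma\le\frac{2X}\sigma,\qquad\df_{-1}[w]-\df_0[w]\ge\frac{X^2}{|\Omega|},
\]
where the second bound follows from \eqref{eq:below}, \eqref{eq:g} and the Cauchy--Schwarz inequality. Testing \eqref{eq:mu} with $w$, we find that
\[
\mu^{(0)}\le\sigma-\frac{\sigma X}{2|\Omega|}.
\]
Apply \eqref{eq:hyp} to the domains given by Proposition~\ref{prop:transfer}, and let $\eps\to0$. This gives $\sigma X/(2|\Omega|)\le C_0(1+\sigma)^\kappa$. The Cauchy--Schwarz inequality for the form of $\DtN_{-1}+\sigma$ gives $(g,u)^2\le X(\df_{-1}[u]+\sigma\|u\|^2)$. Therefore
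\begin{equation}\label{eq:dual}
\Big(\int_\Omega U_1\dr x\Big)^2\le2C_0|\Omega|\,\frac{(1+\sigma)^\kappa}\sigma\,\big(\df_{-1}[u]+\sigma\|u\|^2\big)
\end{equation}
for all $u\in H^{1/2}(\partial\Omega)$ and all $\sigma>0$.

\smallskip
\emph{Step 2: from boundary functions to integral means.}
In this step the implied constants depend only on $M$, $\kappa$ and $C_0$. Let $f\in\mathcal S_M$ and $0<\delta\le\frac12$, and put
\[
\varphi(z):=f((1-\delta)z),\qquad\Omega:=\varphi(\DD).
\]
This is a smooth Jordan domain. It lies in $\{|x|<M\}$ and, by Koebe's theorem, contains $\{|x|<\frac18\}$.

Divide the unit circle into $n=\lceil1/\delta\rceil$ equal arcs. On the circle, $\delta/16\le|\varphi'|\le M/\delta$. By the distortion theorem, $|\varphi'|$ varies on each arc by at most an absolute factor. Group together the arcs on which $\lambda\le\min|\varphi'|<2\lambda$, where $\lambda$ is an integer power of $2$. There are $\lesssim\log(2/\delta)$ non-empty groups.

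Fix a group, consisting of $N\ge1$ arcs. Define $u$ by letting $u\circ\varphi$ be a tent function of height one on each of these arcs, and zero elsewhere. The extension $u(\varphi(z/|z|))\,(1-n(1-|z|))_+$ has gradient $\lesssim n$, and its support has area $\lesssim N/n^2$. By conformal invariance, $\df_0[u]\lesssim N$. Since $0\le U_0\le1$, we get
\[
\df_{-1}[u]\le\df_0[u]+|\Omega|\lesssim N,\qquad\|u\|^2\lesssim N\delta\lambda,\qquad U_0(0)=\frac N{2n}\gtrsim N\delta.
\]
We have $U_0=U_1+G_\Omega U_1$, where $U_1\ge0$ and $G_\Omega1\le M^2/4$. By the mean value property,
\[
\Big(1+\frac{M^2}4\Big)\int_\Omega U_1\ge\int_\Omega U_0\ge\frac\pi{64}\,U_0(0)\gtrsim N\delta.
\]
Now use \eqref{eq:dual} with $\sigma=1/(\delta\lambda)\ge1/M$. It gives $N^2\delta^2\lesssim(\delta\lambda)^{1-\kappa}N$, that is,
\[
N\delta\,\lambda^{\kappa-1}\lesssim\delta^{-\kappa}.
\]
The left-hand side is comparable with the integral of $|\varphi'|^{\kappa-1}$ over the arcs of the group. Summing over the groups, we obtain
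\[
\int_0^{2\pi}\big|f'((1-\delta)\er^{\ir\theta})\big|^{\kappa-1}\dr\theta\lesssim\delta^{-\kappa}\log\frac2\delta
\]
uniformly over $\mathcal S_M$. For $\delta>\frac12$ the integral is bounded by the distortion theorem. Hence $B(\kappa-1)\le\kappa$. \qed

\subsection{Proof of Theorem \ref{thm:annulus}}

Let $q>0$, $R=\er^{1/q}$ and $\Omega=\{1<|x|<R\}$. The positive function $U=K_0(q|x|)$ solves $\Delta U=q^2U$. It satisfies $\partial_nU=aU$ on the inner circle and $\partial_nU=-bU$ on the outer circle, where
\[
a=\frac{qK_1(q)}{K_0(q)}>0,\qquad b=\frac{qK_1(qR)}{K_0(qR)}>0.
\]
Take $W=2$. Take $V=q$ on the inner circle and $V=q+a+b$ on the outer circle. Then $\mu^{(-q^2)}=(a+q)/2$ by \eqref{eq:ground}. Testing \eqref{eq:mu} with the trace of $\log(R/|x|)$ gives $\mu^{(0)}\le q$.

Proposition~\ref{prop:transfer} with $\eps=q$ now yields a doubly connected domain for which $\sigma_k^{(0)}<2q$ and $\sigma_k^{(-q^2)}>(a-q)/2$. It remains to note that $a/q=K_1(q)/K_0(q)\to\infty$ as $q\to0$. \qed

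\subsection{Proof of Proposition \ref{prop:transfer}}\label{sec:transfer}

We place $n$ concentrated masses on the boundary. They create $n$ very low eigenvalues. At the next eigenvalue they hardly move, and so they act as pins whose combined effect is the potential $V$. We then convert the mass distribution into boundary length.

The three ingredients come from homogenisation theory. They are the ``strange term'' of Cioranescu and Murat \cite{CM}, concentrated masses \cite{LP}, and the realisation of Steklov weights by oscillating boundaries, as used by Bucur and Nahon \cite{BN}. We prove everything that we need.

We write the argument for one boundary curve, of length $2\pi$, with arc length parameter $s\in\R/2\pi\mathbb Z$. If the curve has length $L$, use the parameter proportional to arc length and replace $V$ by $LV/2\pi$ in \eqref{eq:ell}. If there are several curves, carry out the construction on all of them; the estimates then add up.

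Let $\lambda$ stand for either $0$ or $\Lambda$. Denote the Fourier coefficients of $u$ by $\hat u(j)$, and put $\hf[u]:=2\pi\sum_j|j|\,|\hat u(j)|^2$. The operator $\DtN_\lambda$ is pseudodifferential with principal symbol $|\xi|$ \cite[\S7.11]{Ta}. Therefore
\begin{equation}\label{eq:psdo}
\df_\lambda[u]=\hf[u]+(T_\lambda u,u),\qquad\text{with }T_\lambda\text{ bounded on }L^2(\partial\Omega).
\end{equation}

\smallskip
\emph{Step 1: pins.}
Fix an even function $b\in C_c^\infty(-1,1)$ with $b\ge0$ and $\int b=1$, and let $\beta(\xi):=\int b(s)\er^{-\ir\xi s}\dr s$. For $i=1,\dots,n$ put
\begin{equation}\label{eq:ell}
\ell:=\frac1n\,\er^{-n/(2V)},\qquad s_i:=\frac{2\pi i}n,\qquad b_i(s):=\frac1\ell\,b\Big(\frac{s-s_i}\ell\Big).
\end{equation}
Let $H_n$ consist of the functions $u\in H^{1/2}(\partial\Omega)$ with $(u,b_i)=0$ for all $i$. Equivalently,
\begin{equation}\label{eq:constraint}
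\sum_{j\equiv p\ (\mathrm{mod}\ n)}\hat u(j)\,\beta(j\ell)=0\qquad\text{for every }p\in\mathbb Z.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\mu_n^{(\lambda)}:=\min_{0\ne u\in H_n}\frac{\df_\lambda[u]}{\int Wu^2}\longrightarrow\mu^{(\lambda)}\qquad\text{as }n\to\infty.
\end{equation}
We have $\beta(\xi)=1+O(|\xi|)$ and $|\beta(\xi)|\le\min\{1,C/|\xi|\}$. Hence, for fixed $p$,
\[
Z_n(p):=\sum_{j\equiv p,\ j\ne p}\frac{\beta(j\ell)^2}{|j|}=\frac{2+o(1)}n\Big(\log\frac1{n\ell}+O(1)\Big)\longrightarrow\frac1V.
\]

Let $u$ be a trigonometric polynomial of degree $P$, and let $n>2P$. Define $w_n$ by
\[
\hat w_n(j)=-\frac{\hat u(p)\,\beta(p\ell)\,\beta(j\ell)}{|j|\,Z_n(p)}\qquad\text{if }j\equiv p,\ j\ne p,\ |p|\le P,
\]
with all other coefficients equal to zero. Then $u+w_n\in H_n$, and
\[
\hf[u+w_n]=\hf[u]+\hf[w_n],\qquad\hf[w_n]\to V\|u\|^2,\qquad\|w_n\|^2\le\frac{\hf[w_n]}{n-P}\to0.
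\]
By \eqref{eq:psdo} and the density of trigonometric polynomials, $\limsup\mu_n^{(\lambda)}\le\mu^{(\lambda)}$.

Conversely, take minimisers $u_n\in H_n$ with $\int Wu_n^2=1$. They are bounded in $H^{1/2}$, so every subsequence has a further subsequence converging in $L^2$ to some $u$. For $n>2P$, the Cauchy--Schwarz inequality in \eqref{eq:constraint} gives
\[
\hf[u_n]\ge2\pi\sum_{|p|\le P}\Big(|p|+\frac{\beta(p\ell)^2}{Z_n(p)}\Big)|\hat u_n(p)|^2.
\]
Let $n\to\infty$ along this subsequence, and then let $P\to\infty$. We get $\liminf\df_\lambda[u_n]\ge\df_\lambda[u]+V\|u\|^2\ge\mu^{(\lambda)}$. This proves \eqref{eq:claim}.

\smallskip
\emph{Step 2: masses.}
For $m>0$ put $W_n:=W+m\sum_ib_i$. Let $\tau_k^{(\lambda)}$ be the min--max eigenvalues of the quotient $\df_\lambda[u]/\int W_nu^2$. We show that, for a suitable $m$ and all large $n$,
\begin{equation}\label{eq:weighted}
\tau_{n+1}^{(\Lambda)}>\mu^{(\Lambda)}-\frac\eps2,\qquad\tau_{n+1}^{(0)}<\mu^{(0)}+\frac\eps2.
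\end{equation}

For $u\in H_n$ we have
\[
\sum_i\int u^2b_i=\frac12\sum_i\iint\big(u(s)-u(t)\big)^2b_i(s)b_i(t)\dr s\dr t\le C\,\hf[u]\le C'\df_\Lambda[u].
\]
The first inequality follows from Douglas' formula for $\hf$, since $b_i(s)b_i(t)\le C|s-t|^{-2}$ and the $b_i$ have disjoint supports. The second follows from \eqref{eq:psdo} and \eqref{eq:claim} when $n$ is large. The constant $C'$ does not depend on $n$ or $m$. Since $H_n$ has codimension $n$,
\[
\tau_{n+1}^{(\Lambda)}\ge\big(1/\mu_n^{(\Lambda)}+C'm\big)^{-1}.
\]
Fixing $m$ small enough, we obtain the first inequality in \eqref{eq:weighted}.

For the second inequality, let $\psi_i(s)$ equal $1$ for $|s-s_i|\le\ell$, equal $0$ for $|s-s_i|\ge1/n$, and equal $\log(n|s-s_i|)/\log(n\ell)$ in between. The radial extensions of these functions to the half-cylinder $(\R/2\pi\mathbb Z)\times(0,\infty)$ have disjoint supports. Each has Dirichlet energy $\pi/\log(1/(n\ell))=2\pi V/n$. Thus $\psi=\sum\alpha_i\psi_i$ satisfies
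\[
\df_0[\psi]+\int W\psi^2\le\frac Cn|\alpha|^2.
\]
Let $u_n$ be the normalised minimiser in \eqref{eq:claim} for $\lambda=0$, and let $F=tu_n+\psi$. Then $(F,b_i)=\alpha_i$, and so $\int F^2b_i\ge\alpha_i^2$. For any $\eta\in(0,1)$ it follows that
\[
\df_0[F]\le(1+\eta)\mu_n^{(0)}t^2+\frac{C_\eta}n|\alpha|^2,\qquad\int W_nF^2\ge(1-\eta)t^2+\Big(m-\frac{C_\eta}n\Big)|\alpha|^2.
\]
For large $n$ these functions $F$ form a space of dimension $n+1$, on which the quotient is at most $\frac{1+\eta}{1-\eta}\mu_n^{(0)}$. Choosing $\eta$ small completes the proof of \eqref{eq:weighted}. From now on $n$ is fixed, and $k:=n+1$.

\smallskip
\emph{Step 3: converting mass into length.}
Since $W_n>1$ is smooth, there is a smooth function $a(s)>0$ with
\[
\frac1{2\pi}\int_0^{2\pi}\sqrt{1+a(s)^2\cos^2t}\,\dr t=W_n(s).
\]
Let $\Gamma(s)$ parametrise $\partial\Omega$, and let $\nu(s)$ be the outward unit normal. For a large integer $N$, let $\Omega^N\supset\Omega$ be the domain bounded by
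\[
\Gamma_N(s):=\Gamma(s)+N^{-1}a(s)(1+\sin Ns)\,\nu(s).
\]
It is smooth and diffeomorphic to $\Omega$. The functions $J_N:=|\Gamma_N'|=\sqrt{1+a^2\cos^2Ns}+O(1/N)$ are uniformly bounded and converge weak-$*$ to $W_n$.

Take the harmonic extensions of the eigenfunctions corresponding to $\tau_1^{(0)},\dots,\tau_k^{(0)}$, and extend them smoothly to the plane. Using them as test functions gives $\limsup_N\sigma_k^{(0)}(\Omega^N)\le\tau_k^{(0)}$.

For the opposite bound, let $F\in H^1(\Omega^N)$ and put $E[F]:=\int_{\Omega^N}(|\nabla F|^2-\Lambda F^2)$. Integration along the normals gives
\[
\int|F\circ\Gamma_N-F\circ\Gamma|^2\dr s\le CN^{-1}E[F].
\]
The trace $H^1(\Omega)\to L^2(\partial\Omega)$ is compact and $\Lambda<0$. Hence $\big|\int(J_N-W_n)(F\circ\Gamma)^2\dr s\big|\le o(1)E[F]$, uniformly in $F$. Together these estimates give
\[
\int_{\partial\Omega^N}F^2\dr S\le\int_{\partial\Omega}W_nF^2\dr s+o(1)E[F].
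\]
Suppose that $F|_{\partial\Omega}$ is $W_n$-orthogonal to the eigenfunctions corresponding to $\tau_1^{(\Lambda)},\dots,\tau_{k-1}^{(\Lambda)}$. Then the integral on the right is at most $E[F]/\tau_k^{(\Lambda)}$. These are $k-1$ linear conditions, so $\liminf_N\sigma_k^{(\Lambda)}(\Omega^N)\ge\tau_k^{(\Lambda)}$.

By \eqref{eq:weighted}, the domain $\Omega'=\Omega^N$ has the required properties for large $N$. \qed

\section{Generalisations and extensions}\label{sec:ext}
\subsection{Robin eigenvalues}

Let $\lambda_k^{\gamma}$ be the $k$th eigenvalue of the Laplacian with the boundary condition $\partial_nU+\gamma U=0$. If $\gamma\le-\sigma_k^{(0)}$, then $\Lambda:=\lambda_k^\gamma\le0$ and $\sigma_k^{(\Lambda)}=-\gamma$; see \cite[\S5.1]{GLPP}. For convex domains it is shown there that $\lambda_k^{\gamma_2}-\lambda_k^{\gamma_1}\ge(\gamma_2-\gamma_1)^2$ in this range. The following is the counterpart for all simply connected domains.

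\begin{prop}
Let $\kappa_*<\kappa<1$. There is $c_\kappa>0$ such that, on every bounded simply connected Lipschitz planar domain and for $\gamma_1<\gamma_2\le-\sigma_k^{(0)}$,
\[
\lambda_k^{\gamma_2}-\lambda_k^{\gamma_1}\ge c_\kappa(\gamma_2-\gamma_1)^2\Big(\frac{\gamma_2-\gamma_1}{|\gamma_1|}\Big)^{2\kappa/(1-\kappa)}.
\]
\end{prop}

\begin{proof}
Put $\delta=\gamma_2-\gamma_1\le|\gamma_1|$ and $q^2=\lambda_k^{\gamma_2}-\lambda_k^{\gamma_1}$. By \eqref{eq:eig}, $\delta\le C_\kappa(q+q^{1-\kappa}|\gamma_1|^\kappa)$. Whichever term on the right is larger, we get $q\gtrsim\delta\,(\delta/|\gamma_1|)^{\kappa/(1-\kappa)}$.
\end{proof}

\subsection{Eigenvalue inequalities and operator inequalities}

The eigenvalue bounds of \cite{GLPP} are deduced from bounds on the operator $\DtN_\Lambda-\DtN_0$. Within a topological class of planar domains, this deduction loses nothing.

\begin{prop}
Let $\Lambda<0$. Taking the suprema over all smooth bounded planar domains of a given connectivity, we have
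\[
\sup_\Omega\,\sup_k\big(\sigma_k^{(\Lambda)}-\sigma_k^{(0)}\big)=\sup_\Omega\|\DtN_\Lambda-\DtN_0\|_{L^2(\partial\Omega)\to L^2(\partial\Omega)}.
\]
Both sides are infinite.
\end{prop}

\begin{proof}
The inequality ``$\le$'' is the min--max principle. For the converse, write $\Lambda=-q^2$. Green's formula gives $\df_\Lambda[u]-\df_0[u]=q^2\int_\Omega U_0U_q$. Both extensions preserve positivity, so the operator norm can be computed on smooth positive $u$. Fix such a function, and put $h=\DtN_\Lambda u/u$. For a large constant $V$ set
\[
\mu=V-\max|h|-1,\qquad W=\frac{V+h}\mu>1.
\]
By \eqref{eq:ground}, $\mu^{(\Lambda)}=\mu$. Testing \eqref{eq:mu} with $u$ gives
\[
\mu^{(\Lambda)}-\mu^{(0)}\ge\frac{\df_\Lambda[u]-\df_0[u]}{\int Wu^2}.
\]
Since $W\to1$ uniformly as $V\to\infty$, Proposition~\ref{prop:transfer} yields ``$\ge$''.

For simply connected domains the left-hand side is infinite by Theorem~\ref{thm:lower} and scaling. For any other connectivity, join a smooth simply connected domain to a disjoint smooth domain with the required holes by a thin channel. Take a smooth $u\ge0$ supported on the boundary of the first domain, away from the channel, and extend it by zero. By the maximum principle, $U_0$ and $U_q$ can only increase when the domain is enlarged in this way. A smooth $u\ge0$ can be approximated in $L^2$ by functions vanishing near the point of attachment. Hence the right-hand side is at least as large as in the simply connected case.
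\end{proof}

\end{document}
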